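\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fosd}{\succeq_{\mathrm{st}}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Multidimensional Risk Made Easier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
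Take a functional of bounded random vectors that depends only on the law, respects stochastic dominance, and adds over independent risks. Why must it be a mixture of entropic certainty equivalents of positive projections? \citet{Whitmeyer2026} proves that it must, using a dominance theorem of \citet{Fritz2024} that rests on the real algebra of preordered semirings. I give a short, self-contained proof of the full theorem. Its core is a one-page comparison of sample means, which uses the pigeonhole principle, a change of measure, and the inequalities of Markov and Chebyshev. The same comparison reproves Fritz's theorem for convex cones in \(\R^d\), with an explicit sample size.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives an elementary proof of the representation theorem of \citet{Whitmeyer2026}. The theorem concerns rules \(\Phi\) that attach a number to each bounded random vector \(X\). If the rule is law-invariant, monotone, and additive over independent risks, then
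\[
  \Phi(X)=\int K_a(q\cdot X)\,dm(a,q),
\]
where \(q\) is a positive valuation of the coordinates, \(K_a\) is the entropic certainty equivalent with parameter \(a\), and \(m\) is a finite positive measure.

Nearly all of the difficulty lies in one implication. Suppose that each evaluator \(K_a(q\cdot{})\) weakly prefers \(X\) to \(Y\). Why should \(\Phi\) agree? The axioms let \(\Phi\) compare two risks only through stochastic dominance, so some dominance relation has to be built from these inequalities. Whitmeyer obtains one by citing \citet{Fritz2024}. I build one directly.

One might hope to do this one projection at a time, but that fails. Order \(\R^2\) coordinatewise, and let
\[
  X=\begin{cases}(1,0),&\text{w.p. }1/2,\\(0,1),&\text{w.p. }1/2,\end{cases}
  \qquad\text{and}\qquad
  Y=\begin{cases}(1/2,1/2),&\text{w.p. }1/2,\\(0,0),&\text{w.p. }1/2.\end{cases}
\]
For every \(q\ge0\), the scalar risk \(q\cdot X\) dominates \(q\cdot Y\). Yet a sum of \(n\) independent copies of \(X\) is at least \((1/2,1/2)\) with probability \(1-2^{1-n}\), while for \(Y\) the probability is \(1-2^{-n}\). Vector dominance therefore fails at every sample size. It involves all upper sets, not only half-spaces, and an upper set need not even be convex.

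The remedy is to pay a small subsidy on each copy of \(X\). The subsidy buys two things. It lets us round outcomes to finitely many cells, which reduces an arbitrary upper set to a single translate of the cone. It also yields an exponential gain in probability, which more than covers the loss from rounding. The result is that the evaluators with \(a>0\) control every upper set up to probability one half. By reflection, those with \(a<0\) do the same for lower sets. The two halves together are stochastic dominance, and a separating hyperplane then produces \(m\).

Beyond calculus and elementary probability, I use three textbook results: the bipolar theorem for cones, the Hahn--Banach theorem, and the Riesz representation theorem. I assume no large-deviation theorem and no result from the papers discussed below, not even the one-dimensional case.

\smallskip

\noindent\textbf{Roadmap.} The setting is in \S\ref{sec:model}, and the theorem and the idea of its proof are in \S\ref{sec:representation}. In \S\ref{sec:more}, I draw two further consequences from the argument. Appendix~\ref{app:proofs} proves every statement in full.

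\subsection{Related literature}

The representation for real-valued risks is due to \citet{MPST2024}, and the vector version to \citet[Theorem 3.2]{Whitmeyer2026}. Both papers first show that \(\Phi\) respects unanimity among entropic evaluators,\footnote{\citet{Goovaerts2004} take this property as an axiom in one dimension.} and then apply the Riesz theorem. I keep that plan. My second step is a shorter version of theirs, with one separation in place of a chain of extensions. The substantive change is in the first step.

That step belongs to the literature on dominance in large samples. On the line, \citet{AubrunNechita2009} derive it from Cram\'er's theorem, treating the two tails symmetrically.\footnote{See also \citet{MPST2021}, who use large deviations to compare repeated Blackwell experiments.} Theirs is the closest antecedent of my argument. \citet[Theorem 5.6]{Fritz2024} extends their result to preordered topological abelian groups. He remarks that conventional large-deviation methods do not seem to apply in higher dimensions, and instead uses his Vergleichsstellensatz for preordered semirings, developed in \citet{FritzI,FritzII}. Proposition~\ref{prop:large} below follows from his theorem, so what is new about it is the proof. I do not recover his result for general groups.

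The individual tools are classical. Exponential tilting and finite coverings both appear in the standard proof of Cram\'er's theorem in \(\R^d\),\footnote{See \citet[Section 2.2]{DemboZeitouni1998}.} and my choice of tilt is a form of the dominating-point construction of \citet{Ney1983}. I combine them into a comparison of two sample means that is uniform over upper sets.

\section{Preliminaries, Geometric and Probabilistic}\label{sec:model}

The setting is Whitmeyer's. Payoffs lie in \(V=\R^d\), \(d\ge1\). They are ordered by a closed, convex, pointed cone \(C\), so that \(x\ge_C y\) means \(x-y\in C\). A numeraire \(e\) is fixed in the interior of \(C\). Put
\[
  C^*\coloneqq\{t\in V\colon t\cdot c\ge0\text{ for all }c\in C\}
  \qquad\text{and}\qquad
  Q\coloneqq\{q\in C^*\colon q\cdot e=1\}.
\]
The bipolar theorem says that \(w\in C\) if and only if \(t\cdot w\ge0\) for all \(t\in C^*\). Since \(C\ne V\), it follows that \(C^*\ne\{0\}\).

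Let \(\|\cdot\|\) be a multiple of the Euclidean norm, scaled so that \(e+v\in C\) whenever \(\|v\|\le1\). Then, for all \(v\in V\) and \(t\in C^*\),
\begin{equation}\label{eq:norm}
  -\|v\|e\le_C v\le_C\|v\|e
  \qquad\text{and}\qquad
  |t\cdot v|\le\|v\|\,(t\cdot e).
\end{equation}
Taking \(v=t\) shows that, on \(C^*\), the number \(t\cdot e\) is at least a fixed positive multiple of \(\|t\|\). Hence \(Q\) is nonempty and compact, and each nonzero \(t\in C^*\) equals \(\lambda q\) for some \(\lambda>0\) and \(q\in Q\).

A \textit{risk} is an element of \(L^\infty(V)\), the bounded random vectors. The underlying probability space carries a risk with any given compactly supported law, independent of any finite list of risks. A set \(U\subseteq V\) is \textit{upper} if \(U+C\subseteq U\). The relation \(X\fosd Y\) means that \(\Prob(X\in U)\ge\Prob(Y\in U)\) for all closed upper sets \(U\).

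\subsection{Functionals and profiles}

\begin{definition}
A map \(\Phi\colon L^\infty(V)\to\R\) is an \textit{additive certainty functional} (ACF) if
\begin{enumerate}[label=(\roman*),noitemsep]
  \item \(\Phi(X)\) depends only on the law of \(X\);
  \item \(\Phi(X)\ge\Phi(Y)\) whenever \(X\fosd Y\);
  \item \(\Phi(X+Y)=\Phi(X)+\Phi(Y)\) whenever \(X\) and \(Y\) are independent.
\end{enumerate}
An ACF with \(\Phi(ce)=c\) for every real \(c\) is an \textit{additive certainty equivalent} (ACE).
\end{definition}

For a bounded real random variable \(Z\) and a real \(a\ne0\), let \(K_a(Z)\coloneqq\frac1a\log\E\exp(aZ)\). Let \(K_0(Z)\coloneqq\E Z\), \(K_{+\infty}(Z)\coloneqq\esssup Z\), and \(K_{-\infty}(Z)\coloneqq\essinf Z\). The \textit{profile} of a risk \(X\) is the function
\[
  \kappa_X(a,q)\coloneqq K_a(q\cdot X)
\]
on the compact metrizable space \(\Theta\coloneqq[-\infty,+\infty]\times Q\). For a sure payoff \(x\), we have \(\kappa_x(a,q)=q\cdot x\). In particular, \(\kappa_{ce}\) is the constant \(c\).

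\begin{lemma}\label{lem:profile}
Every profile is continuous on \(\Theta\). For each \((a,q)\in\Theta\), the map \(X\mapsto\kappa_X(a,q)\) is an ACE.
\end{lemma}

\section{The Representation}\label{sec:representation}

\subsection{Large samples}

Write \(S_n(X)\) for a sum of \(n\) independent copies of \(X\), and \(\bar X_n\coloneqq S_n(X)/n\) for their average. Write \(\Lambda_X(t)\coloneqq\log\E\exp(t\cdot X)\). The following lemma does the main work.

\begin{lemma}\label{lem:half}
Let \(X,Y\) be risks with \(\Lambda_X\ge\Lambda_Y\) on \(C^*\), and let \(\varepsilon>0\). There is an \(n_0\) such that, for all \(n\ge n_0\) and all Borel upper sets \(U\),
\[
  \Prob\bigl(\bar X_n+\varepsilon e\in U\bigr)\ \ge\ \min\bigl\{\Prob\bigl(\bar Y_n\in U\bigr),\,1/2\bigr\}.
\]
\end{lemma}

The hypothesis consults only risk-seeking evaluators, which is why the conclusion stops short of dominance. The risk-averse evaluators supply the rest.

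\begin{proposition}\label{prop:large}
If \(\kappa_X\ge\kappa_Y\) and \(\varepsilon>0\), then \(S_n(X)+n\varepsilon e\fosd S_n(Y)\) for all sufficiently large \(n\).
\end{proposition}

The example in \S\ref{sec:intro} shows that the subsidy \(\varepsilon e\) cannot be dropped.

\subsection{Representation theorem}

\begin{theorem}[\citealp{Whitmeyer2026}]\label{thm:main}
For every ACF \(\Phi\), there is a finite positive Borel measure \(m\) on \(\Theta\) such that
\[
  \Phi(X)=\Phi_m(X)\coloneqq\int_\Theta K_a(q\cdot X)\,dm(a,q)
  \qquad\text{for all }X\in L^\infty(V).
\]
Conversely, \(\Phi_m\) is an ACF for every finite positive Borel measure \(m\) on \(\Theta\). Its restriction to sure payoffs is the linear functional \(\ell=\int_\Theta q\,dm(a,q)\), and \(m(\Theta)=\ell\cdot e\). In particular, \(\Phi_m\) is an ACE exactly when \(m\) is a probability measure.
\end{theorem}

\subsection{Proof sketch}

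Consider Lemma~\ref{lem:half}, and let \(p\coloneqq\Prob(\bar Y_n\in U)\). Cover the range of \(\bar Y_n\) by \(N\) small cells, where \(N\) does not depend on \(n\) or \(U\). One cell carries probability at least \(p/N\) inside \(U\). Pick a point \(y\) of \(U\) in that cell. From then on we can forget the shape of \(U\) and try to put \(\bar X_n+\varepsilon e\) above \(y\).

Markov's inequality turns the probability \(p/N\) into a lower bound on \(\Lambda_Y\), and hence on \(\Lambda_X\). A minimization over \(C^*\) then gives a tilt \(\tau\) of the law of \(X\) whose mean is nearly above \(y\). If \(\tau\) is small, the untilted mean is already nearly above \(y\), and we succeed with probability at least \(1/2\). If \(\tau\) is not small, undoing the tilt shows that we succeed with probability at least \(p/(2N)\) times a factor that grows exponentially in \(n\). That product eventually exceeds \(p\).

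Proposition~\ref{prop:large} is the lemma applied to \((X,Y)\) and to \((-Y,-X)\). It implies that a normalized \(\Phi\) cannot be indifferent between two risks whose profiles are strictly ranked. So the differences of profiles across which \(\Phi\) is indifferent can be separated from the strictly positive functions on \(\Theta\). The separating functional is \(m\).

\section{What Else Does the Argument Give?}\label{sec:more}

Whitmeyer also relies on Fritz's theorem to characterize the profile order through background risk. Proposition~\ref{prop:large} suffices for that purpose too.

\begin{corollary}\label{cor:background}
We have \(\kappa_X\ge\kappa_Y\) if and only if, for each \(\varepsilon>0\), there is a risk \(Z\) independent of \((X,Y)\) with \(X+\varepsilon e+Z\fosd Y+Z\). If \(\kappa_X>\kappa_Y\) everywhere on \(\Theta\), then such a \(Z\) exists for \(\varepsilon=0\), and \(S_n(X)\fosd S_n(Y)\) for all large \(n\).
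\end{corollary}

The second sentence is the difficult direction of \citet[Theorem 5.6]{Fritz2024} in the present setting. His statement does not say how large \(n\) must be. The direct proof does, and the answer depends on the risks only through a bound on their size.

\begin{proposition}\label{prop:rate}
If \(\|X\|,\|Y\|\le M\) almost surely, with \(M>0\), then the conclusion of Proposition~\ref{prop:large} holds whenever
\[
  n\ \ge\ \frac{25M^2}{\varepsilon^2}\left(2+d\log\left(1+\frac{20M}{\varepsilon}\right)\right).
\]
\end{proposition}

Neither result is needed for Theorem~\ref{thm:main}.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:profile}}

\begin{proof}
Each \(K_a\) is monotone and commutes with adding constants, so \(|K_a(Z)-K_a(W)|\le\esssup|Z-W|\). Thus \(\kappa_X\) is Lipschitz in \(q\), uniformly in \(a\), and it suffices to check that \(a\mapsto K_a(Z)\) is continuous. On \(\R\), it is the difference quotient at \(0\) of the smooth function \(a\mapsto\log\E\exp(aZ)\), whose derivative at \(0\) is \(\E Z\). As \(a\to+\infty\), \(\exp K_a(Z)\) is the \(L^a\) norm of \(\exp Z\), which tends to its \(L^\infty\) norm. For \(a\to-\infty\), use \(K_a(Z)=-K_{-a}(-Z)\).

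Law-invariance and normalization are clear. Additivity holds for real \(a\ne0\) because the expectation factors, and for the other \(a\) by continuity. Finally, each set \(\{v\colon q\cdot v\ge r\}\) is closed and upper. So \(X\fosd Y\) implies that the quantile function of \(q\cdot X\) lies above that of \(q\cdot Y\), whence \(K_a(q\cdot X)\ge K_a(q\cdot Y)\).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:half}}

\begin{proof}
Put \(\delta\coloneqq\varepsilon/5\), and let \(M\) be an almost-sure bound on \(\|X\|\) and \(\|Y\|\). Cover the ball \(\{\|v\|\le M\}\) by \(N\) Borel cells of diameter at most \(\delta\). Since \(\Lambda_X\) is smooth with \(\nabla\Lambda_X(0)=\E X\), and \(t\cdot e\) controls \(\|t\|\) on \(C^*\), there is an \(\eta>0\) such that
\begin{equation}\label{eq:eta}
  \|\nabla\Lambda_X(t)-\E X\|\le\delta
  \qquad\text{whenever }t\in C^*\text{ and }t\cdot e\le\eta.
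\end{equation}
Take any \(n\) with
\begin{equation}\label{eq:n}
  n\delta^2\ge2M^2
  \qquad\text{and}\qquad
  \exp(n\delta\eta)\ge2N.
\end{equation}
For \(t\in V\), let \(\Prob_t\) be the probability measure with density \(\exp\bigl(nt\cdot\bar X_n-n\Lambda_X(t)\bigr)\) relative to \(\Prob\). Under \(\Prob_t\), the \(n\) copies of \(X\) are still i.i.d.\ and bounded by \(M\), and their mean is \(\nabla\Lambda_X(t)\). By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
  \Prob_t(G_t)\ge1-\frac{M^2}{n\delta^2}\ge\frac12,
  \qquad\text{where }G_t\coloneqq\bigl\{\|\bar X_n-\nabla\Lambda_X(t)\|\le\delta\bigr\}.
\end{equation}
Now fix a Borel upper set \(U\). We may assume that \(p\coloneqq\Prob(\bar Y_n\in U)>0\).

\smallskip\noindent\textit{Step 1: choose a point.}
Some cell \(B\) has \(\Prob(\bar Y_n\in U\cap B)\ge p/N\). Pick \(y\in U\cap B\). By \eqref{eq:norm}, every point of \(B\) lies above \(y-\delta e\), so
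\begin{equation}\label{eq:cell}
  \Prob\bigl(\bar Y_n\ge_C y-\delta e\bigr)\ge p/N.
\end{equation}
Since \(y+C\subseteq U\), it is enough to show that the event \(A\coloneqq\{\bar X_n\ge_C y-5\delta e\}\) has probability at least \(\min\{p,1/2\}\).

\smallskip\noindent\textit{Step 2: choose a tilt.}
Let \(z\coloneqq y-3\delta e\) and \(g(t)\coloneqq\Lambda_X(t)-t\cdot z\). For \(t\in C^*\), the hypothesis \(\Lambda_X(t)\ge\Lambda_Y(t)\), Markov's inequality, and \eqref{eq:cell} give
\begin{equation}\label{eq:markov}
  \exp\bigl(ng(t)\bigr)\ \ge\ \E\exp\bigl(nt\cdot(\bar Y_n-z)\bigr)\ \ge\ \frac pN\exp(2n\delta\,t\cdot e).
\end{equation}
So \(g(t)\to\infty\) as \(\|t\|\to\infty\) in \(C^*\), and \(g\) attains its minimum over \(C^*\) at some \(\tau\). Moving from \(\tau\) in any direction \(s\in C^*\) keeps us in \(C^*\). Hence \(s\cdot\nabla g(\tau)\ge0\) for all \(s\in C^*\), that is, \(\nabla g(\tau)\in C\). Scaling \(\tau\) up or down also keeps us in \(C^*\), so \(\tau\cdot\nabla g(\tau)=0\). In other words,
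\begin{equation}\label{eq:foc}
  \nabla\Lambda_X(\tau)\ge_C z
  \qquad\text{and}\qquad
  \tau\cdot\nabla\Lambda_X(\tau)=\tau\cdot z.
\end{equation}

\smallskip\noindent\textit{Step 3: estimate \(\Prob(A)\).}
Suppose that \(\tau\cdot e\le\eta\). On \(G_0\), by \eqref{eq:norm}, \eqref{eq:eta}, and \eqref{eq:foc},
\[
  \bar X_n\ \ge_C\ \E X-\delta e\ \ge_C\ \nabla\Lambda_X(\tau)-2\delta e\ \ge_C\ y-5\delta e.
\]
Thus \(\Prob(A)\ge\Prob(G_0)\ge1/2\), by \eqref{eq:cheb} with \(t=0\).

Suppose instead that \(\tau\cdot e>\eta\). On \(G_\tau\), by \eqref{eq:norm} and \eqref{eq:foc}, we have both \(\bar X_n\ge_C z-\delta e\) and \(\tau\cdot\bar X_n\le\tau\cdot z+\delta\,\tau\cdot e\). The first inequality shows that \(G_\tau\subseteq A\). The second, followed by \eqref{eq:cheb}, \eqref{eq:markov}, and \eqref{eq:n}, gives
\begin{align*}
  \Prob(G_\tau)
  &=\int_{G_\tau}\exp\bigl(n\Lambda_X(\tau)-n\tau\cdot\bar X_n\bigr)\,d\Prob_\tau\\
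  &\ge\frac12\exp\bigl(ng(\tau)-n\delta\,\tau\cdot e\bigr)
  \ \ge\ \frac{p}{2N}\exp(n\delta\,\tau\cdot e)\ \ge\ p.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition~\ref{prop:large}}

\begin{proof}
For \(\lambda>0\) and \(q\in Q\), we have \(\Lambda_X(\lambda q)=\lambda\kappa_X(\lambda,q)\) and \(\Lambda_{-X}(\lambda q)=-\lambda\kappa_X(-\lambda,q)\). Therefore \(\Lambda_X\ge\Lambda_Y\) and \(\Lambda_{-Y}\ge\Lambda_{-X}\) on \(C^*\). Take \(n\) large enough for Lemma~\ref{lem:half} to apply to both \((X,Y)\) and \((-Y,-X)\).

Let \(U\) be a closed upper set, and put \(\alpha\coloneqq\Prob(\bar X_n+\varepsilon e\in U)\) and \(\beta\coloneqq\Prob(\bar Y_n\in U)\). Apply the lemma to the first pair with the set \(U\), and to the second pair with the open upper set \(\varepsilon e-(V\setminus U)\). This gives
\[
  \alpha\ge\min\{\beta,1/2\}
  \qquad\text{and}\qquad
  1-\beta\ge\min\{1-\alpha,1/2\}.
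\]
If \(\alpha<1/2\), the first inequality forces \(\alpha\ge\beta\). If \(\alpha\ge1/2\), the second does. So \(\bar X_n+\varepsilon e\fosd\bar Y_n\), and multiplying by \(n\) preserves dominance.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let \(m\) be a finite positive Borel measure on \(\Theta\). By Lemma~\ref{lem:profile}, \(\Phi_m\) is finite and is an ACF. From \(\kappa_x(a,q)=q\cdot x\), we get \(\Phi_m(x)=\bigl(\int q\,dm\bigr)\cdot x\) and \(\Phi_m(ce)=c\,m(\Theta)\). This proves everything but the first assertion.

Let \(\Phi\) be an ACF. The function \(c\mapsto\Phi(ce)\) is additive and nondecreasing, so it equals \(c\,\Phi(e)\), with \(\Phi(e)\ge0\). By \eqref{eq:norm}, each risk lies between \(-Me\) and \(Me\) for some \(M\). Hence, if \(\Phi(e)=0\), then \(\Phi\equiv0\) and \(m=0\) works. Otherwise, divide by \(\Phi(e)\) and assume that \(\Phi(ce)=c\).

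In the Banach space \(\mathcal C(\Theta)\) of continuous real functions on \(\Theta\), consider
\[
  H\coloneqq\{\kappa_X-\kappa_Y\colon\Phi(X)=\Phi(Y)\}.
\]
This set is an additive group: to negate an element, swap \(X\) and \(Y\), and to add two elements, add independent copies of the risks.

\begin{claim}
No function in the real linear span of \(H\) is strictly positive on \(\Theta\).
\end{claim}

\begin{proof}
Suppose that \(\sum_{i=1}^k r_ih_i>0\), with \(h_i\in H\). As \(\Theta\) is compact, this remains true when the \(r_i\) are replaced by nearby rationals. Clearing denominators, we find a strictly positive element \(\kappa_X-\kappa_Y\) of \(H\) itself, with \(\Phi(X)=\Phi(Y)\). It is bounded below by some \(2\varepsilon>0\), so \(\kappa_{X-2\varepsilon e}\ge\kappa_Y\). By Proposition~\ref{prop:large}, \(S_n(X)-n\varepsilon e\fosd S_n(Y)\) for some \(n\). Applying \(\Phi\) gives \(n\Phi(X)-n\varepsilon\ge n\Phi(Y)\), a contradiction.
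\end{proof}

The strictly positive functions form a nonempty open convex subset of \(\mathcal C(\Theta)\), and by the claim it misses the span of \(H\). By the Hahn--Banach separation theorem, some continuous linear functional \(L\) vanishes on \(H\) and is strictly positive on that subset. By continuity, \(L(f)\ge0\) whenever \(f\ge0\). Scale \(L\) so that \(L(\one)=1\). By the Riesz representation theorem, \(L\) is integration against a Borel probability measure \(m\) on \(\Theta\). For any risk \(X\), the function \(\kappa_X-\Phi(X)\one=\kappa_X-\kappa_{\Phi(X)e}\) belongs to \(H\). It therefore integrates to zero, which says that \(\Phi(X)=\int_\Theta\kappa_X\,dm\).
\end{proof}

\subsection{Proofs of Corollary~\ref{cor:background} and Proposition~\ref{prop:rate}}

\begin{proof}[Proof of Corollary~\ref{cor:background}]
I use the catalyst of \citet{Duan2005}, in the form given by \citet{AubrunNechita2009}. Suppose that \(S_n(X')\fosd S_n(Y)\), where \(X'\) and \(Y\) have laws \(\mu\) and \(\nu\). Let \(Z\) be independent of \((X',Y)\), with law \(\zeta\coloneqq\frac1n\sum_{k=0}^{n-1}\mu^{*k}*\nu^{*(n-1-k)}\). Telescoping gives \(\mu*\zeta-\nu*\zeta=\frac1n(\mu^{*n}-\nu^{*n})\), so \(X'+Z\fosd Y+Z\).

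If \(\kappa_X\ge\kappa_Y\), Proposition~\ref{prop:large} lets us take \(X'=X+\varepsilon e\). Conversely, \(X+\varepsilon e+Z\fosd Y+Z\) implies \(\kappa_X+\varepsilon\ge\kappa_Y\) by Lemma~\ref{lem:profile}, and we let \(\varepsilon\downarrow0\). Finally, if \(\kappa_X>\kappa_Y\), compactness gives \(\kappa_{X-\varepsilon e}\ge\kappa_Y\) for some \(\varepsilon>0\). Proposition~\ref{prop:large} then yields \(S_n(X)\fosd S_n(Y)\) for all large \(n\), and we take \(X'=X\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
It suffices to make \(N\) and \(\eta\) explicit in the proof of Lemma~\ref{lem:half}. Take as cells the balls of radius \(\delta/2\) around a maximal \(\delta/2\)-separated subset of \(\{\|v\|\le M\}\). Comparing volumes gives \(N\le(1+4M/\delta)^d\).

For \(t\in C^*\), the derivative of \(r\mapsto\nabla\Lambda_X(rt)\) is the mean of \((t\cdot W)W\) under the law of \(X\) tilted by \(rt\), where \(W\coloneqq X-\nabla\Lambda_X(rt)\). The tilted mean of \(\|W\|^2\) is at most \(M^2\), so by \eqref{eq:norm} this derivative has norm at most \(M^2(t\cdot e)\). Integrating over \(r\in[0,1]\) shows that \eqref{eq:eta} holds with \(\eta=\delta/M^2\).

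Both conditions in \eqref{eq:n} are therefore met once \(n\ge(M/\delta)^2(2+\log N)\), and the same constants serve for \((-Y,-X)\). Now substitute \(\delta=\varepsilon/5\).
\end{proof}

\end{document}
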